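\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf A proof by hand of the four limit cycle theorem for a predator-prey system of Leslie type with generalized Holling type III functional response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai, Zhao and Sang proved that a weak focus of the Leslie type predator-prey system with generalized Holling type III response has order at most four, that order four occurs for exactly one class of parameters, and that four limit cycles can bifurcate. Their proof rests on large-scale computer algebra. We prove all three statements by an argument that can be checked by hand. A Li\'enard form gives short expressions for the Lyapunov constants. Elementary inequalities confine the common zeros of the first three to a small box, on which a Jacobian matrix is diagonally dominant. The argument also shows that the order is at most two when there are three positive equilibria, which answers a question of the same authors.
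\end{abstract}

\section{Introduction and statement of the main results}

The subject of this paper is the predator-prey system
\begin{equation}\label{model}
\dot x=rx\Big(1-\frac xK\Big)-\frac{mx^2y}{ax^2+bx+1},\qquad
\dot y=sy\Big(1-\frac y{hx}\Big),
\end{equation}
where $r,K,m,a,s,h>0$ and $b>-2\sqrt a$. The prey $x$ grows logistically and is consumed according to a generalized Holling type III response. The predator $y$ obeys Leslie's law, with carrying capacity $hx$.

Hsu and Huang \cite{HH} studied global stability for \eqref{model}. Huang, Ruan and Song \cite{HRS} analysed its degenerate equilibria and found two limit cycles. Dai, Zhao and Sang \cite{DZS} then determined the maximal order of a weak focus and obtained four limit cycles. Their four Lyapunov constants have $29$, $340$, $1216$ and $2947$ terms. They locate the common zeros by real root isolation and by resultants with factors of degree up to $830$. We know of no other proof of their theorem. A recent result of the same kind for a Holling--Tanner model with harvesting \cite{WWX} also relies on machine elimination.

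The positive equilibria of \eqref{model} are the points $E=(x_*,hx_*)$, where $x_*\in(0,K)$ solves
\begin{equation}\label{cubic}
ax^3+(Kmh/r+b-Ka)x^2+(1-Kb)x-K=0.
\end{equation}
We say that $E$ is of \emph{center or focus type} if its Jacobian matrix has zero trace and positive determinant. It is a \emph{weak focus of order $j$} if the displacement function of the return map vanishes to order exactly $2j+1$. Two parameter sets are in the same \emph{class} if they differ by a scaling of $x$, $y$ and time, that is, if they have the same values of $s/r$, $K/x_*$, $ax_*^2$ and $bx_*$.

The following is the main theorem of \cite{DZS} (Theorem 1.2 there). We do not need to assume that the positive equilibrium is unique.

\begin{theo}\label{main}
Let $E$ be a positive equilibrium of \eqref{model} of center or focus type.
\begin{itemize}
\item[(1)] $E$ is not a center.
\item[(2)] $E$ is a weak focus of order at most $4$. The order is $4$ for exactly one class of parameters. For this class $E$ is stable and is the only positive equilibrium.
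\item[(3)] For each $i=1,\dots,4$ there are parameters for which \eqref{model} has a unique positive equilibrium, which is non-degenerate and is surrounded by $i$ small limit cycles. For $i=3,4$, two of these cycles are stable.
\end{itemize}
\end{theo}

The first step of the proof also gives a further result.

\begin{theo}\label{second}
If $E$ is a weak focus of order at least $3$, then $E$ is the only positive equilibrium and \eqref{cubic} has three distinct real roots. In particular, if \eqref{model} has three positive equilibria, then every weak focus has order at most $2$, and at most two limit cycles bifurcate from it.
\end{theo}

This lowers the bound $3$ in \cite[Theorem 1.3]{DZS}, and gives a negative answer to the question in \cite[Section 4]{DZS} whether three cycles can bifurcate in that case.

\begin{rema}\rm
In \cite{DZS} the hypothesis of a unique non-degenerate positive equilibrium is written $\Delta>0$, where $\Delta$ is $-27a^2$ times the discriminant of \eqref{cubic}. That inequality is more restrictive, since it excludes one positive and two negative roots. The proof in \cite{DZS} covers every case of a unique non-degenerate positive equilibrium, and the theorem must be read in this way: by Theorem \ref{second}, the focus of order four has $\Delta<0$.
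\end{rema}

Two ingredients of our proof are known. The multiplication of $y$ by a power of $(K-x)/x$ in Section 2.1 comes from the work of Hsu and Huang (Hwang) \cite{HH,HH99}. Reading the order of a focus from the odd part of a Li\'enard system is classical, see \cite{BL,CL}, and Xiao and Zhu \cite{XZ} developed a criterion of this kind for predator-prey systems. What we add is a form of the Lyapunov constants short enough to be estimated directly, and the estimates that replace elimination.

We use three standard results.
\begin{itemize}
\item An analytic center with nonzero eigenvalues has an analytic first integral with definite quadratic part (Poincar\'e--Lyapunov).
\item In an analytic family, at most $j$ limit cycles bifurcate from a weak focus of order $j$ \cite[Chapter IX]{ALGM}.
\item A continuous map of a box in $\mathbb R^3$ into $\mathbb R^3$ has a zero if, for each $i$, its $i$th component is $\le0$ on the lower $i$th face and $\ge0$ on the upper one (Poincar\'e--Miranda \cite{Ku}).
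\end{itemize}

Section 2 reduces the model and computes the Lyapunov constants. Section 3 proves the two theorems, and Section 4 contains some closing comments.

\section{Some preliminary results}

\subsection{Model reduction}

Scale $x$, $y$ and time so that $E=(1,1)$ and $r=1$. Then $h=1$, $K>1$ and $m=(1-1/K)(a+b+1)$, and a class of parameters is a single vector $(s,K,a,b)$. Put
\[
k=\frac1K,\quad c=1-k,\quad \alpha=\frac{c(b+2)}{a+b+1},\quad \beta=\frac{c^2}{a+b+1}>0,\quad \delta=\alpha+k,
\]
and replace $x$ by $z=(1/x-1)/c$. With
\[
v=1+z,\qquad \xi=1+cz=\frac1x,\qquad q=1+\alpha z+\beta z^2=\frac{\xi^2+b\xi+a}{a+b+1},
\]
the system becomes $\dot z=\xi^2y/q-v$, $\dot y=sy(1-\xi y)$. Now set $w=\log(yv^s)$ and divide the vector field by $\xi^2y/q>0$. Near $E$, which is now the origin, we obtain
\begin{equation}\label{lien}
\dot z=1-e^{\Phi(z)-w},\qquad \dot w=-sG'(z),
\end{equation}
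where
\[
\Phi=\log\frac{v^{s+1}q}{\xi^2},\qquad G'=\frac{vq-\xi}{v\xi},\qquad G(0)=0.
\]

\subsection{Analysis of equilibria}

The linear part of \eqref{lien} has determinant $s\delta$ and trace
\[
L_0=-\Phi'(0)=1-\delta-k-s.
\]
Assume $\delta>0$, and put $n=\beta/\delta$ and $\kappa=k/\delta$. We use $(n,\delta,\kappa)$ as parameters. They determine the original ones by
\begin{equation}\label{inverse}
K=\frac1{\delta\kappa},\qquad b=\frac{c(1-\kappa)}n-2,\qquad a=\frac{c^2}{\delta n}-b-1.
\end{equation}
We abbreviate
\begin{gather*}
\theta=1-\kappa,\qquad u=n-\kappa,\qquad \nu=1+u,\qquad \lambda=u+\alpha,\\
q_*=q(-1)=1-\alpha+\beta,\qquad \eta=n+\kappa(1-\alpha)=nc+\kappa q_*.
\end{gather*}
Thus $k=\delta\kappa$, $\alpha=\delta\theta$ and $\beta=\delta n$. We have $vq-\xi=\delta zN$, where
\begin{equation}\label{N}
N=1+\nu z+nz^2=nv^2+(1-n-\kappa)v+\kappa.
\end{equation}
The zeros of $N$ correspond to the other two roots of \eqref{cubic}, and they give positive equilibria only when $v>0$. Hence \emph{$E$ is the only positive equilibrium if $n+\kappa<1$}.

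Until the last step of Section 3.1, $E$ is of center or focus type. This means that
\begin{equation}\label{dom}
n,\ \delta,\ \kappa>0,\qquad s=1-\delta(1+\kappa)>0.
\end{equation}
It follows that $|\alpha|<1$, $q_*>0$ and $\eta>0$.

\subsection{Computation of Lyapunov constants}

Let $S=\Phi'/G'$, and define the coordinate $\tau=z+O(z^2)$ by $G=\delta\tau^2/2$.

\begin{lemm}\label{odd}
Suppose that the first term of odd degree in the expansion of $-S$ in powers of $\tau$ is $A\tau^{2j-1}$. Then $E$ is a weak focus of order $j$, stable if $A<0$ and unstable if $A>0$.
\end{lemm}

\begin{proof}
After a positive change of time, \eqref{lien} reads $\dot\tau=1-e^{\Phi-w}$, $\dot w=-s\delta\tau$. Since $d\Phi/d\tau=\delta\tau S$, we have $\Phi=\Phi_e-\frac{\delta A}{2j+1}\tau^{2j+1}+\cdots$, where $\Phi_e$ is the even part. With $\Phi_e$ in place of $\Phi$ the system is reversible, so it has a center, with a first integral $I=\frac12(s\delta\tau^2+w^2)+\cdots$. Along the actual system,
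\[
\dot I=I_\tau e^{-w}(e^{\Phi_e}-e^{\Phi})=\frac{s\delta^2A}{2j+1}\,\tau^{2j+2}+O\big(|(\tau,w)|^{2j+3}\big).
\]
Integration over one turn gives the result.
\end{proof}

We now find quantities $L_1,\dots,L_4$ that detect the successive odd terms.

\medskip\noindent\textbf{The first constant.}
We have $S=D/(qN)$, where the quadratic $D=D_0+D_1z+D_2z^2$ is given by
\[
\delta zD=vq\xi\,\Phi'=(s+1)q\xi+q'v\xi-2cvq.
\]
The coefficients of $z$ and $z^3$, and the value at $z=-1$, give
\[
D_0=2(u+k)+\theta s,\qquad D_2=(s+1)nc,\qquad D(-1)=-(s+1)\kappa q_*.
\]
Hence $D_1-D_0=D_2-D(-1)=(s+1)\eta$. Since $(qN)'(0)=1+\lambda$, we get
\begin{equation}\label{L1}
L_1:=-S'(0)=\lambda D_0-(s+1)\eta.
\end{equation}
We shall need two expanded forms:
\begin{align}
L_1&=n(2n-1)+\delta(1+2n)-\alpha^2-\kappa(3+5n)+\kappa^2(3-k)+nk(1+\kappa)\label{L1n}\\
&=u(2u-1)+\alpha(1+2u-\alpha)-\kappa\,[3+\nu(1-3\delta-k)].\label{L1u}
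\end{align}

\medskip\noindent\textbf{The second constant.}
Suppose $L_1=0$. Then $\lambda D_0>0$. Put
\[
\omega=q_*\lambda/\eta,\qquad U=1-\alpha-\beta+\omega,\qquad d=nc\lambda/\eta=\lambda-\kappa\omega.
\]
Then $\bar D:=D/D_0=1+(1+\lambda)z+dz^2$, and $qN=\bar D+z^2T$, where $T=T_0+T_1z+T_2z^2$ has
\begin{equation}\label{T}
T_0=n+\alpha\nu+\beta-d=2\beta+\kappa U,\qquad T_1=\beta(\nu+\theta),\qquad T_2=\beta n.
\end{equation}
The identity $\eta U=2nc(1-\alpha)+\delta\theta^2q_*$ shows that $U>0$, and so $T_0>0$. Now
\[
S=\frac{D_0}{1+W},\qquad W=\frac{z^2T}{\bar D}.
\]
Therefore the first odd term of $-S$ is $D_0T_0\tau^2$ times the first odd term of $\log\big(W/(T_0\tau^2)\big)$.

To expand this logarithm, we remove the cubic term of $G$ by the M\"obius coordinate
\[
\zeta=\frac z{1+\mu z},\qquad \mu=\frac{c-u}3.
\]
It turns a factor $1+pz$ into $(1+(p-\mu)\zeta)/(1-\mu\zeta)$. For $f=(1+p_1z)(1+p_2z)$ write $[f]_j=(p_1-\mu)^j+(p_2-\mu)^j$, and set
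\[
P_j=[N]_j-[v\xi]_j-3(-\mu)^j,\qquad Q_j=[T/T_0]_j-[\bar D]_j-2(-\mu)^j.
\]
Then
\[
\log\frac{dG/d\zeta}{\delta\zeta}=\sum_{j\ge1}(-1)^{j-1}\frac{P_j}j\zeta^j,\qquad
\log\frac W{T_0\zeta^2}=\sum_{j\ge1}(-1)^{j-1}\frac{Q_j}j\zeta^j,
\]
and $P_1=0$ by the choice of $\mu$. Exponentiating the first series and integrating, we find
\[
\log\frac{\tau^2}{\zeta^2}=-\frac{P_2}4\zeta^2+\frac{2P_3}{15}\zeta^3+*\,\zeta^4+\Big(\frac{2P_5}{35}-\frac{P_2P_3}{70}\Big)\zeta^5+\cdots,
\]
where $*$ denotes a coefficient that is not needed. In particular $\zeta^2=\tau^2+*\,\tau^4-\frac2{15}P_3\tau^5+\cdots$ and $\zeta^4=\tau^4+O(\tau^6)$. Subtract this from the second series. The coefficients of $\tau$, $\tau^3$, $\tau^5$ in $\log\big(W/(T_0\tau^2)\big)$, each computed when the earlier ones vanish, are then
\[
Q_1,\qquad \frac{5Q_3-2P_3}{15},\qquad \frac{L_4}{105},
\]
where
\begin{equation}\label{L4}
L_4:=21Q_5-6P_5+(7Q_2-2P_2)P_3.
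\end{equation}

Put $t=1+\lambda-2\mu$ and $g=\nu+\theta-2t$, so that
\begin{equation}\label{tg}
3t=1+5u+3\alpha+2k,\qquad 3g=4-7u-6\alpha-4k-3\kappa.
\end{equation}
Then $Q_1=T_1/T_0-t$, and \eqref{T} gives
\begin{equation}\label{L2}
L_2:=T_0Q_1=T_1-tT_0=\beta g-\kappa tU.
\end{equation}

\medskip\noindent\textbf{The third constant.}
Suppose $L_1=L_2=0$. Step 1 in Section 3.1, which uses only $L_1$ and $L_2$, shows that then $t>0$. Hence $\nu+\theta>0$. Put
\begin{gather*}
\rho=1-2\mu=\frac{1+2u+2k}3,\qquad \sigma=\frac n{\nu+\theta}=\frac{u+\kappa}{2+u-\kappa},\\
B=(t-1)\rho-(t-1+\rho)\sigma,\qquad \Pi=\frac2{27}(c-u)(2c^2+5cu+20u^2).
\end{gather*}
For $f=1+e_1z+e_2z^2$, the numbers $p_i-\mu$ have sum $e_1-2\mu$ and product $e_2-\mu e_1+\mu^2$. The pairs $(e_1,e_2)$ for $T/T_0$, $\bar D$, $N$ and $v\xi$ are
\[
(t,\,t\sigma),\quad (t+2\mu,\ t+2\mu-1-\kappa\omega),\quad (1+u,\ u+\kappa),\quad (1+c,\ c).
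\]
Newton's identities give
\begin{equation}\label{PQ}
Q_2=2(B-\kappa\omega-2\mu\sigma-\mu^2),\quad Q_3=3t(B-\kappa\omega),\quad P_3=-\tfrac32\Pi-3\kappa(t-\alpha).
\end{equation}
Consequently
\begin{equation}\label{L3}
L_3:=\frac{5Q_3-2P_3}{3t}=5B+\frac\Pi t+\kappa(2-5\omega)-\frac{2\kappa\alpha}t.
\end{equation}

Together with Lemma \ref{odd}, these computations prove the following.

\begin{lemm}\label{const}
If $L_j$ is the first nonzero quantity among $L_1,\dots,L_4$, then $E$ is a weak focus of order $j$. When $D_0>0$, it is stable for $L_j<0$ and unstable for $L_j>0$.
\end{lemm}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1.} \emph{If $L_1=L_2=0$, then $\lambda>\eta$, $\alpha>0$, $t>0$, $D_0>0$ and}
\begin{equation}\label{loc}
2n+3\delta<1,\qquad \kappa(3+5n)<\delta n(4-7n).
\end{equation}

By \eqref{L1}, $\lambda D_0=(s+1)\eta$, so $\lambda\ne0$. Note also that $\lambda-\eta=\delta-\kappa(2+k)$. There are three cases, and the first two are impossible.

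\smallskip
\emph{Case} (a): $\lambda<0$. Adding $(s+1)\lambda$ to both sides of $\lambda D_0=(s+1)\eta$ gives
\[
\lambda\,[2n+\theta(2+s-\delta)]=(s+1)(2n+\delta\theta^2)>2n.
\]
The bracket is negative and $1<2+s-\delta<3$, so $\theta<0$. Hence $\alpha<0$, and $\delta<1/2$ by \eqref{dom}. If $\nu=n+\theta$ were positive, the bracket would lie in $(-n,0)$, giving $\lambda<-2$, although $\lambda=\nu-1+\alpha>-2$. Thus $\nu\le0$. Since $d<0$, \eqref{T} gives $T_0>n$. Also $3t=5\nu-4+\alpha+2\delta<3\nu-3$. Therefore
\[
|t|T_0>n(1+|\nu|)>n|\alpha+\delta\nu|=|T_1|,
\]
contrary to $L_2=0$.

\smallskip
\emph{Case} (b): $0<\lambda\le\eta$. Then $D_0\ge s+1$, so $u+k>1/2$ and $3t=1+3\lambda+2(u+k)>2$. By \eqref{L2}, $g>0$. By \eqref{tg},
\[
0<3g=4-7(u+k)-\chi<\tfrac12-\chi,\qquad\text{where }\chi=3\kappa+\delta(6-9\kappa).
\]
The function $\chi$ is affine in $\delta\in\big(0,\frac1{1+\kappa}\big)$. At the right endpoint it equals $3(\kappa^2-2\kappa+2)/(1+\kappa)>1/2$. Its value $3\kappa$ at the left endpoint must therefore be less than $1/2$.

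It follows in turn that $0<\chi<1/2$, $g<1/6$, $\delta<1/9$, $u<4/7$, $n<1$ and $U>1-\delta\nu>3/4$. Hence $\kappa=\delta ng/(tU)<\delta/3$. This gives $\lambda>\eta$, a contradiction.

\smallskip
\emph{Case} (c): $\lambda>\eta$. Then $2\kappa<\delta$, so $\alpha>0$, and \eqref{tg} gives
\[
3t>1+5n,\qquad 3g<4\ell-7n,\qquad\text{where }\ell=1-\alpha\in(0,1).
\]
Since $0<D_0<2n+s$, we have $\lambda/\eta=(s+1)/D_0>2/(1+5n)$. Hence
\[
U=\ell\Big(1+\frac\lambda\eta\Big)+\beta\Big(\frac\lambda\eta-1\Big)>\ell\,\frac{3+5n}{1+5n}.
\]
The equation $\kappa tU=\delta ng$ now yields
\[
\kappa(3+5n)<\delta n(4-7n/\ell).
\]
This implies the second inequality in \eqref{loc}. It also implies $\kappa(3+5n)<\delta(\ell-n)$, because $\ell^2-5\ell n+7n^2>0$. Insert this in \eqref{L1n} and drop the last two terms, which are positive:
\[
0>n(2n-1)+\delta(1+2n-\alpha)-\delta(\ell-n)=n(2n+3\delta-1).
\]
This completes Step 1.

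\medskip\noindent
\textbf{Step 2.} \emph{If $L_1=L_2=L_3=0$, then $(u,\delta,\kappa)$ lies in the box}
\[
\mathcal B=[0.46,\,0.5]\times[0,\,0.027]\times[0,\,0.002].
\]

By Step 1, $0<u<n<1/2$, $\delta<(1-2u)/3$ and $\omega>q_*>2/3$. Since $t=\delta+(1+5u-k)/3$, we get
\begin{equation}\label{tbound}
\frac{1+5u}3<t<u+\frac23,\qquad \frac u{2+u}<\sigma<\frac13<\frac{1+2u}3<\rho.
\end{equation}
The last two terms of \eqref{L3} are negative, so $5B+\Pi/t>0$.

We increase $B$ by three successive replacements:
\begin{itemize}
\item $t$ by $u+\frac23$, since its coefficient $\rho-\sigma$ is positive;
\item $\sigma$ by $\frac u{2+u}$, since its coefficient is now $\frac13-u-\rho<0$;
\item $\rho$ by $\frac{1+2u}3$, since its coefficient is now $\frac{u(1+u)}{2+u}-\frac13<0$.
\end{itemize}
We increase $\Pi/t$ by replacing $c$ by $1$ and $t$ by $(1+5u)/3$. The result is
\[
0<\frac{5(6u^3-2u^2+u-2)}{9(2+u)}+\frac{2(1-u)(2+5u+20u^2)}{9(1+5u)}=\frac{-p(u)}{9(2+u)(1+5u)},
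\]
where $p(u)=2+29u-81u^2+70u^3-110u^4$. This polynomial is concave, with $p(0)=2$ and $p(0.46)>0.08$. Hence $u>0.46$. Then \eqref{loc} gives $\delta<0.027$ and $\kappa<0.027\cdot0.5\cdot0.78/5.3<0.002$.

\medskip\noindent
\textbf{Step 3.} \emph{The functions $L_1,L_2,L_3$ have exactly one common zero in $\mathcal B$. Their Jacobian matrix is invertible there, and the zero corresponds to admissible parameters.}

Regard \eqref{L1u}, \eqref{L2} and \eqref{L3} as functions of $(u,\delta,\kappa)$ on all of $\mathcal B$. The definitions give the ranges
\[
\begin{array}{llll}
t\in[1.1,\,1.2], & \rho\in[0.64,\,0.667], & \sigma\in[0.186,\,0.201], & g\in[0.11,\,0.26],\\[2pt]
q_*\in[0.985,\,1], & \omega\in[0.97,\,1.06], & U\in[1.92,\,2.06], & \Pi\in[0.34,\,0.352].
\end{array}
\]
Since $\lambda,\eta\ge0.46$, each component of
\[
\nabla\log\omega=\frac{(\delta,\ u+2\kappa-1,\ 2\delta)}{q_*}+\frac{(1,\ \theta,\ -\delta)}\lambda-\frac{(1,\ -\kappa\theta,\ 2-\alpha+k)}\eta
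\]
is less than $4.5$ in modulus. So the partial derivatives of $\omega$, $U$ and $tU$ are bounded in modulus by $5$, $6.5$ and $11.5$ respectively.

\smallskip
\emph{Derivatives of $L_1$.} From \eqref{L1u},
\begin{align*}
\partial_uL_1&=4u-1+2\alpha-\kappa(1-3\delta-k)\in[0.83,\,1.06],\\
\partial_\delta L_1&=\theta(1+2u-2\alpha)+\kappa\nu(3+\kappa)\in[1.86,\,2.01],\\
\partial_\kappa L_1&=-3-\nu+\delta(2+u+2\alpha+2\kappa\nu)\in[-4.5,\,-4.3].
\end{align*}

\emph{Derivatives of $L_2$.} The components of
\[
\nabla(\beta g)=\big(\delta g-\tfrac73\beta,\ \ ng-\beta(2-\tfrac23\kappa),\ \ \delta g-\beta(1-\tfrac23\delta)\big)
\]
are at most $0.032$, $0.131$ and $0.014$ in modulus, and those of $\kappa\nabla(tU)$ are at most $0.023$. Since $tU>2.11$,
\[
|\partial_uL_2|<0.06,\qquad |\partial_\delta L_2|<0.2,\qquad -\partial_\kappa L_2>2.
\]

\emph{Derivatives of $L_3$.} We have
\begin{gather*}
\sigma_u=\frac{2\theta}{(\nu+\theta)^2}<\frac13,\qquad \sigma_\kappa=\frac{2\nu}{(\nu+\theta)^2}\in[0.46,\,0.5],\\
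\Pi_u=\tfrac29(c^2+10cu-20u^2)>0.222,\qquad \Pi_c=\tfrac29(2c^2+2cu+5u^2)\in(0,1).
\end{gather*}
First omit the last term of \eqref{L3}, and hold $k$ and $\omega$ fixed, with $t=\delta+(1+5u-k)/3$. The derivatives in $u$, $\delta$ and $\kappa$ are then, respectively,
\begin{align*}
&5\big[\tfrac53\rho+\tfrac23(t-1)-\tfrac73\sigma-(t-1+\rho)\sigma_u\big]+\frac{\Pi_u}t-\frac{5\Pi}{3t^2}\\
&\hspace{3cm}>\tfrac53(4\rho+t-1-7\sigma)+0.185-0.485>1.78,\\
&5(\rho-\sigma)-\Pi/t^2\in[1.90,\,2.17],\\
&2-5\omega-5(t-1+\rho)\sigma_\kappa\in[-5.47,\,-4.55].
\end{align*}
Three corrections remain. The derivative in $k$ is
\[
-\tfrac13\big(5(\rho-\sigma)-\Pi/t^2\big)+\tfrac{10}3(t-1-\sigma)-\Pi_c/t,
\]
which is less than $2$ in modulus, and $\nabla k=(0,\kappa,\delta)$. The variation of $\omega$ changes each derivative by at most $25\kappa\le0.05$. The omitted term changes $\partial_\kappa$ by at most $0.05$, and the other two by at most $0.004$. The total corrections are thus at most $0.06$, $0.06$ and $0.16$. For $H=L_3-L_1$ we conclude that
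\[
\partial_uH>0.65,\qquad |\partial_\delta H|<0.4,\qquad |\partial_\kappa H|<1.4.
\]

\smallskip
\emph{Uniqueness.} Let $F=(H,L_1,-L_2)$. In the variables $(u,\delta,7\kappa)$, its Jacobian matrix is strictly diagonally dominant by rows, with positive diagonal, because
\[
0.65>0.4+\frac{1.4}7,\qquad 1.86>1.06+\frac{4.5}7,\qquad \frac27>0.06+0.2.
\]
The average of this matrix along a segment in $\mathcal B$ has the same property, so it is invertible. Hence $F$ is injective on $\mathcal B$.

\smallskip
\emph{Existence.} We check the signs on the six faces.
\begin{itemize}
\item Substitution gives $H(0.46,0,0)<-0.024$ and $H(0.5,0,0)=1/42$. Moving $\delta$ and $\kappa$ changes $H$ by at most $0.4\cdot0.027+1.4\cdot0.002<0.014$. So $H<0$ for $u=0.46$ and $H>0$ for $u=0.5$.
\item For $\delta=0$ we have $L_1=u(2u-1)-\kappa(4+u)\in[-0.046,\,0]$. Since $\partial_\delta L_1\ge1.86$, we get $L_1>0$ for $\delta=0.027$.
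\item For $\kappa=0$ we have $-L_2=-\beta g\in[-0.0036,\,0]$. Since $-\partial_\kappa L_2>2$, we get $-L_2>0$ for $\kappa=0.002$.
\end{itemize}
By the Poincar\'e--Miranda theorem, $F$ has a zero in $\mathcal B$.

At this zero, $L_2=0$ shows that $\delta$ and $\kappa$ are both positive or both zero. If both were zero, $L_1=0$ would give $u=0.5$, where $H\neq0$. So \eqref{dom} holds. Formula \eqref{inverse} gives $K>1$, $|b|<1$ and $a>70$, so the parameters are admissible. Since $n+\kappa<1$, $E$ is the only positive equilibrium.

\medskip\noindent
\textbf{Step 4.} \emph{At this zero, $L_4<0$.}

Here $0.46<u+k<n<1/2$, so $1/6<\mu<0.18$. Put $M=1-\mu\in(0.82,\,5/6)$. We locate the numbers $p_1,p_2$ in $f=(1+p_1z)(1+p_2z)$ for three quadratics $f$.
\begin{itemize}
\item For $\bar D$, we have $(1-p_1)(1-p_2)=-\kappa\omega<0$. So $p_1>1$ and $p_2=d/p_1>d/(1+\lambda)>\mu$. Hence $[\bar D]_5>M^5$.
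\item For $N$, the numbers $1-p_i$ are the roots of $X^2-(1-u)X+\kappa$, which changes sign on $(0,\,0.005)$. So $0.995<p_1<1$ and $0.46<p_2<0.505$. Hence $[N]_5>(M-0.005)^5>0.969M^5$ and $[N]_2<M^2+0.34^2$.
\item For $T/T_0$, the $p_i$ are the roots of $X^2-tX+t\sigma$, which changes sign on $(0.2,\,0.3)$. So $0.2<p_2<0.3$. By \eqref{tbound},
\[
(1-p_1)(1-p_2)=1-t(1-\sigma)>\frac{2/3-u}{2+u}>\frac1{15}.
\]
Hence $1-p_1>1/12$, and $p_1-\mu<0.9M$.
\end{itemize}
It follows that
\[
Q_5<(0.9^5-1)M^5+3\cdot0.18^5<-0.409M^5+0.0006,\qquad -P_5<1.031M^5.
\]
Since $M^5>0.37$, we get $21Q_5-6P_5<-0.87$.

Next, $P_2<0.34^2-0.81^2<-0.54$, and \eqref{PQ} gives $-0.54<P_3<0$. From $5Q_3=2P_3$ we get $B-\kappa\omega=2P_3/(15t)>-0.066$, so $Q_2>-0.342$ by \eqref{PQ}. Thus $7Q_2-2P_2>-1.32$, and \eqref{L4} gives
\[
L_4<-0.87+1.32\cdot0.54<0.
\]

By Steps 1--4, the equations $L_1=L_2=L_3=0$ hold for exactly one class of parameters, and for this class $L_4<0<D_0$. Lemma \ref{const} now proves assertions (1) and (2).

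\medskip\noindent
\textbf{Step 5.} \emph{The limit cycles.}

Let $s$ vary freely again, and keep $L_1,L_2,L_3$ as the functions of $(u,\delta,\kappa)$ used in Step 3. Then $(L_0,L_1,L_2,L_3)$ are local coordinates on the parameter space near the point of order four. In a neighbourhood of that point, $D_0>0$, and $E$ is non-degenerate and is the only positive equilibrium.

Given $i$, choose a point of this neighbourhood with $L_0=\dots=L_{i-1}=0$ and $L_i<0$. There $E$ is a stable weak focus of order $i$. Now give $L_{i-1},\dots,L_0$, one after another, sufficiently small values with signs $+,-,+,\dots$. Each change reverses the stability of $E$. It therefore creates a new sign change of the displacement function near $E$, while preserving the earlier ones.

This produces $i$ small limit cycles. There are no more, because the focus had order $i$. The cycles are alternately stable and unstable, and the outermost one is stable. This proves assertion (3). \qed

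\subsection{Proof of Theorem \ref{second}}

If the order is at least $3$, then $L_1=L_2=0$. By \eqref{loc}, $n<1/2$ and
\[
\kappa<\tfrac43n\delta<\tfrac49n(1-2n)\le\tfrac1{18}.
\]
Hence $1-n-\kappa>4/9$ and $(1-n-\kappa)^2>1/9>4n\kappa$. So \eqref{N} has two distinct negative roots $v$. They give two distinct real roots of \eqref{cubic}, and neither gives a positive equilibrium. The last statement follows from Theorem \ref{main}(2) and the bound on the number of cycles bifurcating from a weak focus. \qed

\section{Discussion}

The Lyapunov constants stay short because $G'$ and $W$ are, apart from powers of $z$, quotients of quadratics. Their logarithms are described by a few power sums, which never have to be expanded in $K$, $a$ and $b$. The factor $T_0>0$ then turns the equation $L_2=0$ into a source of inequalities, and these do the work of the resultants in \cite{DZS}.

As a check, which is not used in the proof, the point isolated in \cite{DZS} is
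\[
(K,a,b)\approx(206870.1,\ 188.845,\ 0.08144).
\]
It corresponds to $(u,\delta,\kappa)\approx(0.47978,\ 0.010964,\ 0.000441)$, which lies in $\mathcal B$. The stability found in Step 4 agrees with the sign of the fourth Lyapunov constant computed there.

All our results are local. They give no upper bound for the total number of limit cycles of \eqref{model}. They also do not address the other question raised in \cite{DZS}, on the existence of a large cycle surrounding three equilibria and two small cycles.

\end{document}
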